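# One equation costs one block: a short proof of the restriction formula for nonhomomorphicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feukoua, Sălăgean and Stănică determined the least odd-order nonhomomorphicity of a direct sum of monomials over all affine subspaces of codimension at most $t$. We give a short, self-contained proof by induction on $t$. It rests on the fact that a Boolean function of one bit is affine, and it needs no pivoting scheme, normal form or Fourier contraction estimate. An independent appendix shortens the proof of their theorem on threshold functions.

## 1. The theorem and previous work

Let $k\ge3$ be odd. The *$k$-th-order nonhomomorphicity* of $f:\mathbb F_2^n\to\mathbb F_2$, a notion that goes back to Zhang and Zheng [3], is
$$
P_k(f)=\Pr_{v_1,\dots,v_k\in\mathbb F_2^n}\bigl[f(v_1+\dots+v_k)\ne f(v_1)+\dots+f(v_k)\bigr].
$$
Affine subspaces are always nonempty. The restriction $f|_A$ to an affine subspace $A$ is viewed as a function on $\mathbb F_2^{\dim A}$ through any affine parametrization. Put
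$$
P_{k,t}(f)=\min_{\operatorname{codim}A\le t}P_k(f|_A).
$$
A *direct sum* is a sum of functions of pairwise disjoint blocks of variables. The following is the main theorem of [1] (Theorem 3.20 there, with the range $t\ge m$ from Corollary 3.22).

**Theorem 1** (Feukoua, Sălăgean, Stănică). *Let $k\ge3$ be odd, and let $f=f_1+\dots+f_m$ be a function of $n$ variables that is a direct sum of monomials of degrees $r_1\ge\dots\ge r_m\ge2$. Let $0\le t<n$ and $s=\max(m-t,0)$. Then*
$$
P_{k,t}(f)=P_k(f_1+\dots+f_s)=\frac12\left(1-\prod_{i=1}^{s}\Bigl((1-2^{1-r_i})^{k+1}+(2^{r_i}-1)2^{(k+1)(1-r_i)}\Bigr)\right).
$$
*The minimum is attained by setting one variable to zero in each of $f_{s+1},\dots,f_m$.*

### The known proof

The only previous proof I know of is the one in [1]. It has three substantial steps.

1. A Gaussian elimination with a special pivot rule, followed by an analysis of the back substitution, puts $f|_A$ in the form $G_0(y)+G(y)\cdot z+h(z)$ [1, Lemmas 3.11 and 3.18]. This step comes from the authors' earlier work on the nonlinearity of restrictions (see [2]).
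2. An $\ell_q$ contraction inequality for the Fourier transform, proved with Hölder's inequality, bounds the Walsh moments of functions of this form [1, Lemmas 3.16 and 3.17].
3. A page of polynomial estimates shows that the factors in the product increase with the degree [1, Lemma 3.2].

### What is new

The statement is unchanged, and the contribution is the proof. Steps 1 and 2 are replaced by a short induction that removes one equation and one block at a time (Lemma 3). Any equation, and any variable in it, will do. Step 3 is replaced by one line using Parseval's identity (Lemma 4). No result of [1] or [2] is assumed.

Two ingredients have precedents. The inequality in Lemma 2 is a case of Clarkson's inequality, and [1, Lemma 2.10] uses it for another purpose: to show that the minimum is attained in codimension exactly $t$. Charging a linear equation to one block and fixing the other variables of that block is a device from lifting theorems for parity decision trees [4].

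## 2. Standard facts

Put $q=k+1$, an even integer at least $4$. For a Boolean function $F$ define
$$
\widehat F(u)=\mathbb E_x(-1)^{F(x)+u\cdot x},\qquad M(F)=\sum_u\widehat F(u)^q .
$$
Parseval's identity $\sum_u\widehat F(u)^2=1$ gives $0<M(F)\le1$. We use three more facts.

**(a)** $1-2P_k(F)=M(F)$. Indeed, by Fourier inversion,
$$
\mathbb E\,(-1)^{F(v_1+\dots+v_k)+F(v_1)+\dots+F(v_k)}
=\sum_u\widehat F(u)\prod_{j=1}^k\mathbb E\,(-1)^{F(v_j)+u\cdot v_j}=M(F).
$$

**(b)** $M$ is unchanged by an invertible affine change of variables and by adding an affine function. These operations only permute the coefficients and change their signs. In particular, $M(f|_A)$ does not depend on the parametrization of $A$.

**(c)** $M(g+h)=M(g)M(h)$ for a direct sum, because $\widehat{g+h}(u,v)=\widehat g(u)\widehat h(v)$. Taking $h=0$ shows that unused variables do not affect $M$.

By (a), the task is to maximize $M(f|_A)$.

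## 3. The proof

**Lemma 2** (Fixing variables). *Let $f$ be a Boolean function, $A$ an affine subspace and $S$ a set of variables. There are values $c$ for these variables such that $A'=\{x\in A:x_S=c\}$ is nonempty and $M(f|_A)\le M(f|_{A'})$.*

*Proof.* We fix the variables one at a time. If the variable is constant on $A$, there is nothing to do. Otherwise take it as the last coordinate of a parametrization of $A$, and write $F=f|_A$ in these coordinates. With $a=\widehat F(u,0)$ and $b=\widehat F(u,1)$, the two halves $F(\cdot,0)$ and $F(\cdot,1)$ have coefficients $a+b$ and $a-b$ at $u$. Since $q$ is even, the binomial theorem gives
$$
(a+b)^q+(a-b)^q\ge2(a^q+b^q).
$$
Summing over $u$ gives $M(F(\cdot,0))+M(F(\cdot,1))\ge2M(F)$, so one of the halves works. ∎

**Lemma 3** (One equation costs one block). *Partition the $n$ variables into $m$ blocks, and let $f=f_1+\dots+f_m$, where $f_i$ is any Boolean function of block $i$. If $\operatorname{codim}A\le t$, then there is a set $I$ of at least $m-t$ indices with*
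$$
M(f|_A)\le\prod_{i\in I}M(f_i).
$$

*Proof.* Induct on $t$. If $A$ is the whole space, as it is when $t=0$, take all the indices and use (c).

Otherwise $A$ satisfies a nontrivial affine equation. Pick a variable $y$ occurring in it. Say $y$ lies in block $j$, of size $p$, and let $z$ denote the $n-p$ variables outside this block. Use Lemma 2 to fix the other $p-1$ variables of block $j$. This gives $A'\subseteq A$ with $M(f|_A)\le M(f|_{A'})$.

On $A'$ the equation determines $y$ from $z$. So the projection $x\mapsto z$ maps $A'$ bijectively onto an affine subspace $B\subseteq\mathbb F_2^{n-p}$. This subspace has codimension at most $t-1$, because
$$
\dim B=\dim A'\ge(n-t)-(p-1)=(n-p)-(t-1).
$$
On $A'$ the summand $f_j$ depends only on the bit $y$, so it is affine. By (b),
$$
M(f|_{A'})=M(h|_B),\qquad\text{where } h=\sum_{i\ne j}f_i .
$$
The induction hypothesis, applied to $h$ and $B$, gives the required set of at least $(m-1)-(t-1)=m-t$ indices. ∎

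**Lemma 4** (Monomials). *For $r\ge2$, the number $\mu_r=M(x_1\cdots x_r)$ satisfies*
$$
\mu_r=(1-2^{1-r})^q+(2^r-1)2^{q(1-r)}\qquad\text{and}\qquad\mu_r\le\mu_{r+1}.
$$

*Proof.* Put $\delta=2^{1-r}\le\frac12$. The monomial is nonzero at just one point of $\mathbb F_2^r$, so its coefficients are $1-\delta$ at $u=0$ and $\pm\delta$ elsewhere. This gives the formula. All the coefficients have absolute value at most $1-\delta$, and their squares sum to $1$. Since $1-\delta\le(1-\delta/2)^2$ and $2(q-2)\ge q$,
$$
\mu_r\le(1-\delta)^{q-2}\le(1-\delta/2)^{2(q-2)}\le(1-\delta/2)^q\le\mu_{r+1}.\qquad∎
$$

**Proof of Theorem 1.** Put any unused variables into the first block, which does not change $M(f_1)$. By Lemma 4 we have $1\ge\mu_{r_1}\ge\dots\ge\mu_{r_m}>0$. A product of at least $s$ of these numbers is therefore at most the product of the first $s$. By Lemma 3 and (c), every $A$ of codimension at most $t$ satisfies
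$$
M(f|_A)\le\mu_{r_1}\cdots\mu_{r_s}=M(f_1+\dots+f_s).
$$
Setting one variable to zero in each of $f_{s+1},\dots,f_m$ defines a subspace of codimension $m-s\le t$. On it $f$ becomes $f_1+\dots+f_s$, with some unused variables, so equality holds. Now apply (a) and the formula for $\mu_r$. ∎

## Appendix. Threshold functions

The other exact evaluation in [1], Theorem 4.16, concerns the threshold function $T=T_{d,n}$. This function equals $1$ exactly when the Hamming weight $|x|$ is at least $d$. The result is independent of Theorem 1. The proof below keeps the idea of adding the two largest correlations, which is due to [1, Theorem 4.8]. It removes the Krawtchouk polynomials and the estimates of binomial sums.

Let $\operatorname{nnl}(F)$ be the least fraction of inputs on which $F$ differs from an affine function. Let $\operatorname{Rnnl}_1(F)$ be the minimum of $\operatorname{nnl}(F|_A)$ over affine subspaces $A$ of codimension at most $1$.

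**Theorem 5** ([1]). *Let $1<d<n$, and put*
$$
\lambda=2^{1-n}\binom{n-1}{d-1},\qquad L=\{x_1,\ \dots,\ x_n,\ \ x_1+\dots+x_n+d-1\},
$$
*where the members of $L$ are affine functions over $\mathbb F_2$. Then $\operatorname{Rnnl}_1(T)=\operatorname{nnl}(T)-\lambda/2$. The minimizing hyperplanes are exactly the following:*

- *$\{\ell=1\}$ with $\ell\in L$, when $d\le n/2$;*
- *$\{\ell=0\}$ with $\ell\in L$, when $d\ge n/2+1$;*
- *$\{\ell=\ell'\}$ with distinct $\ell,\ell'\in L$, when $n/2\le d\le n/2+1$.*

At $d=n/2$ and $d=n/2+1$ two of the families occur together. Written out, the list is the five cases of [1].

*Proof.* For affine $\ell$ put $c(\ell)=\mathbb E(-1)^{T+\ell}$, so that $1-2\operatorname{nnl}(T)=\max_\ell c(\ell)$. If $\ell+\ell'$ is nonconstant, then $H=\{\ell=\ell'\}$ is a hyperplane, and the terms off $H$ cancel in $c(\ell)+c(\ell')$. Thus
$$
c(\ell)+c(\ell')=\mathbb E_{x\in H}(-1)^{T(x)+\ell(x)}.\tag{1}
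$$
Every hyperplane, with every affine function on it, arises in this way. So the best hyperplanes come exactly from the pairs that maximize (1).

*Nonconstant $\ell$.* Suppose $x_i$ occurs in $\ell$. Pair the inputs that differ only in $x_i$. A pair cancels unless $T$ changes on it, so
$$
c(\ell)=2^{1-n}\sum_{x_i=0,\ |x|=d-1}(-1)^{\ell(x)}\le\lambda .
$$
Equality means that $\ell$ vanishes at every point of this sum. In that case the coefficients of the other $n-1$ variables in $\ell$ are all equal. Otherwise, as $0<d-1<n-1$, we could change $\ell(x)$ by moving a $1$ between two positions with different coefficients. Hence $c(\ell)=\lambda$ exactly when $\ell\in L$.

*Constant $\ell$.* By the symmetry of the binomial distribution, $\mathbb E(-1)^{T_{d,n}}$ has the sign (negative, zero or positive) of $2d-n-1$. Apply (1) to the pairs $(0,x_1+1)$ and $(1,x_1+1)$, using $c(x_1+1)=-\lambda$:
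$$
c(0)-\lambda=\mathbb E(-1)^{T_{d-1,n-1}},\qquad c(1)-\lambda=-\mathbb E(-1)^{T_{d,n-1}}.
$$
These two numbers have the signs of $2d-n-2$ and $n-2d$, respectively.

At most one member of a pair in (1) is constant. The maximum of (1) is therefore
$$
\lambda+\max\{c(1),c(0),\lambda\}=\lambda+1-2\operatorname{nnl}(T).
$$
This exceeds the best correlation on the whole space, and it gives the formula for $\operatorname{Rnnl}_1(T)$. A maximizing pair consists of a member of $L$ together with $1$, with $0$, or with another member of $L$, according to which of $c(1)$, $c(0)$ and $\lambda$ are largest. The two signs above give the three stated ranges. ∎

The explicit values in [1] can be read off from the pairs $(1,x_1)$, $(x_1,x_2)$ and $(0,x_1)$. They are
$$
2^{1-n}\sum_{j=0}^{d-2}\binom{n-1}{j},\qquad \frac12-\lambda,\qquad 2^{1-n}\sum_{j=d}^{n-1}\binom{n-1}{j}
$$
for $d$ less than, equal to and greater than $(n+1)/2$, respectively.
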